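\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\k{\mathbf{k}}
\def\one{\mathbf{1}}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\O{\mathcal{O}}
\def\m{\mathfrak{m}}
\def\a{\mathfrak{a}}
\def\b{\mathfrak{b}}
\def\Ver{\mathrm{Ver}}
\def\nil{\mathrm{nil}}
\def\ind{\mathrm{ind}}
\def\iHom{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Harish-Chandra pairs in the higher Verlinde categories}
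\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify affine group schemes of finite type by Harish-Chandra pairs in every higher Verlinde category $\Ver_{p^n}$, and more generally in every maximally nilpotent symmetric tensor category. Outside the semisimple case, the Lie algebra must be supplemented by distributions of higher order. We determine the exact order needed, in terms of $p$, $n$ and the height of the underlying ordinary group.
\end{abstract}

\maketitle

\section{Introduction}

Let $\k$ be an algebraically closed field of characteristic $p>0$. Venkatesh \cite{V} showed that an affine group scheme $G$ of finite type in the Verlinde category $\Ver_p$ is equivalent data to its Harish-Chandra pair $(G_0,\Lie G)$, where $G_0$ is the largest ordinary closed subgroup of $G$. This extends Masuoka's theorem for supergroups \cite{M1}. Masuoka \cite{M2} later filled gaps in the proof and simplified the construction.

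The category $\Ver_p$ is the first term of a chain
$$\Ver_p\subset \Ver_{p^2}\subset\cdots\subset\Ver_{p^\infty}=\bigcup_n\Ver_{p^n},$$
constructed in \cite{BE,BEO,C1}, whose other terms are not semisimple. Every finite symmetric tensor category over $\k$ fibres over some $\Ver_{p^n}$ \cite{CF}, and every one of moderate growth is conjectured to fibre over $\Ver_{p^\infty}$ \cite{BEO}. So one wants Harish-Chandra pairs in all of these categories. Coulembier and Sherman \cite[\S2.1]{CS} raised this problem, and predicted that the Lie algebra would have to be replaced by a larger infinitesimal group. In this paper we construct the theory and find out exactly how much has to be added to the Lie algebra.

Informally, a Harish-Chandra pair $(H,U)$ consists of an ordinary affine algebraic group $H$ and an $H$-equivariant connected cocommutative Hopf algebra $U$, which is finite over its ordinary part, that part being the distribution algebra $\Dist(H)$. The precise definition is Definition \ref{pair}. The natural setting is that of maximally nilpotent categories (Section \ref{MNsection}). These include $\Ver_{p^n}$ for $1\le n\le\infty$, by \cite{CEO,CFNO}.

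\begin{theorem}\label{main}
Let $\C$ be a maximally nilpotent symmetric tensor category over $\k$. The functor $G\mapsto(G_0,\Dist(G))$ is an equivalence from affine group schemes of finite type in $\C$ to Harish-Chandra pairs in $\C$.
\end{theorem}

In $\Ver_p$, a connected cocommutative Hopf algebra is equivalent data to its ordinary part together with its Lie algebra of primitives \cite[Theorem 4.5]{M2}. Through this dictionary, Theorem \ref{main} specializes to the theorem of \cite{V}. As there, the equivalence describes subgroups and representations.

\begin{corollary}\label{subrep}
Let $G$ be an affine group scheme of finite type in a maximally nilpotent category.
\begin{enumerate}
\item Closed subgroups of $G$ correspond bijectively to pairs $(H',U')$, where $H'\subseteq G_0$ is a closed subgroup and $U'\subseteq\Dist(G)$ is an $H'$-stable Hopf subalgebra with $U'\cap\Dist(G_0)=\Dist(H')$.
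\item Representations of $G$ are equivalent to representations of the pair $(G_0,\Dist(G))$.
\end{enumerate}
\end{corollary}

The strength of the theorem in $\Ver_p$ is that, beyond $G_0$, only distributions of order one are needed. Our second theorem is the optimal form of this statement in $\Ver_{p^n}$. It involves the \emph{height} $h$ of $G_0$, defined in Section \ref{conventions}, which is $0$ exactly when $G_0$ is smooth. For $n\geq2$ put
\begin{equation}\label{N}
N=N(p,n,h)=\begin{cases}p^{\,n-1}&\text{if $p$ is odd and $h=0$,}\\ p^{\,n+h-2}&\text{otherwise.}\end{cases}
\end{equation}

\begin{theorem}\label{order}
Let $2\le n<\infty$, and let $G$ be an affine group scheme of finite type in $\Ver_{p^n}$ such that $G_0$ has height $h$. Then the algebra $\Dist(G)$ is generated by $\Dist(G_0)$ and the distributions of order at most $N$. For every $p$, $n$ and $h$, there is such a $G$ for which $N$ cannot be lowered.
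\end{theorem}

Every affine group scheme of finite type in $\Ver_{p^\infty}$ lies in some $\Ver_{p^n}$, so it is covered too. The bound grows with $h$. In fact, in any non-semisimple category, no fixed order works for all groups (Remark \ref{nolie}). In particular, the statement of \cite{V} with Lie algebras is false in all such categories. For each $h$, however, the second member of the pair can be replaced by an object of finite length.

\begin{corollary}\label{finite}
In the setting of Theorem \ref{order}, let $K(G)\subseteq\Dist(G)$ be the subalgebra generated by the distributions of order at most $N$. It is a Hopf algebra of finite length. The functor $G\mapsto(G_0,K(G))$ is fully faithful on groups with $G_0$ of height at most $h$, and representations of $G$ are equivalent to representations of $(G_0,K(G))$.
\end{corollary}

Here morphisms and representations of the pairs $(G_0,K(G))$ are spelled out in Section \ref{finitesection}. On the way to Theorem \ref{order}, we obtain the sharp form of one of the two axioms of maximal nilpotence.

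\begin{theorem}\label{nilorder}
Let $2\le n<\infty$. If $y:\one\to X$ is a non-split monomorphism in $\Ver_{p^n}$, then $y^{p^{n-1}}=0$ in $S(X)$. There is such a $y$ with $y^{p^{n-2}}\ne0$.
\end{theorem}

Several ingredients are due to others. The essential input for Theorems \ref{order} and \ref{nilorder} is the computation by Coulembier, Flake, Newton and Ostrik \cite{CFNO} of the top degree of $S(L)$ for $L$ simple. The filtrations in Section \ref{PBWsection} follow \cite{V,M1,M2}. The description of $\O(G)$ by coinduction goes back to Koszul \cite{K}. For a given group $G$ in a maximally nilpotent and geometrically reductive category, such a description and the associated graded group appear in \cite[\S3]{CS}. The use of $\Tor_3$ to control the relations in a degeneration is the idea behind Drinfeld's Koszul deformation principle, which Etingof \cite{E} brought to tensor categories.

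Section 2 fixes notation and lists the results we quote. Section 3 bounds the degrees of primitives in graded Hopf algebras in $\Ver_{p^n}$. Section 4 treats PBW filtrations. Section 5 proves Theorem \ref{main} and Corollary \ref{subrep}, Section 6 proves Theorem \ref{order} and completes the proof of Theorem \ref{nilorder}, and Section 7 proves Corollary \ref{finite}.

\section{Technical Background}

\subsection{Notation and Conventions}\label{conventions}

\begin{enumerate}
\item A tensor category $\C$ is a $\k$-linear abelian rigid symmetric monoidal category with $\mathrm{End}(\one)=\k$, whose objects have finite length. Algebras, coalgebras and modules live in $\C^{\ind}$. The braiding is $c$. Formulas written with elements abbreviate morphisms built from the structure maps and $c$. A superscript $+$ denotes an augmentation ideal.

\item An ind-object is \emph{trivial}, or \emph{ordinary}, if it is a direct sum of copies of $\one$. For $X\in\C$, we write $X_{\nil}$ for the intersection of the kernels of all maps $X\to\one$. Thus $X/X_{\nil}$ is the largest trivial quotient of $X$.

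\item An \emph{algebraic group} is an affine group scheme of finite type. For an algebraic group $G$ we write $A=\O(G)$ and $\m=A^+$, and we let $I$ be the smallest ideal with $A/I$ trivial. Then $G_0=\Spec A/I$ is a closed subgroup. If $X\subseteq \m$ has finite length and generates $A$, then $X_{\nil}$ generates $I$.

\item The distributions of order at most $k$ form the object $\Dist_{\le k}(G)=(A/\m^{k+1})^*$. Their union $\Dist(G)$ is a connected cocommutative Hopf algebra.

\item Let $H$ be an ordinary algebraic group. By Borel's theorem \cite[Theorem 7.11]{MM}, the associated graded algebra of $\O(H)$ at the identity has the form
$$\k[x_1,\dots,x_r,t_1,\dots,t_s]/(t_1^{p^{h_1}},\dots,t_s^{p^{h_s}}),$$
with generators in degree $1$ and $h_i\ge1$. The \emph{height} of $H$ is $\max h_i$, or $0$ if $s=0$.
\end{enumerate}

We use Tannakian reconstruction in the following form \cite[\S8]{D}. Let $\C\to\D\to\C$ be tensor functors whose composite is the identity. Then $\D$ is the category $\Rep G$ of representations in $\C$ of an affine group scheme $G$ in $\C$, and the two functors are the trivial action and the forgetful functor. Tensor functors between such categories that are compatible with these two functors correspond to homomorphisms of group schemes. On ind-objects, the right adjoint of the forgetful functor sends $\one$ to the regular representation $\O(G)$.

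\subsection{Maximally nilpotent categories}\label{MNsection}

Following \cite{C2}, $\C$ is \emph{maximally nilpotent} if
\begin{itemize}
\item[(MN1)] $S(L)$ has finite length for every simple $L\not\cong\one$, and
\item[(MN2)] every non-split monomorphism $\one\to X$ is nilpotent in $S(X)$.
\end{itemize}
The next lemma is known \cite{C2,CS}. We recall the proof to make clear that no further hypothesis is needed.

\begin{lemma}\label{noeth}
Let $A$ be a finitely generated commutative algebra in a maximally nilpotent category. Then $I$ is nilpotent, $A$ is Noetherian, and the Artin--Rees lemma holds for $A$.
\end{lemma}

\begin{proof}
Let $\mathfrak n$ be the sum of the nilpotent ideals of $A$. Then $A/\mathfrak n$ has no non-zero nilpotent subobject of finite length. By (MN1) its simple subobjects are trivial, and by (MN2) they split off from every subobject of finite length that contains them. So $A/\mathfrak n$ is trivial and $I\subseteq\mathfrak n$. Since $I$ is finitely generated, it is nilpotent.

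Each $I^a/I^{a+1}$ is a quotient of $Z\otimes A/I$ for some $Z\in\C$. For $L$ simple, the submodules of $L\otimes A/I$ correspond to the ideals of the ordinary Noetherian ring $A/I$. Hence $A$ is Noetherian. Applying this to Rees algebras gives the Artin--Rees lemma.
\end{proof}

\subsection{The higher Verlinde categories}

Let $2\le n<\infty$. For an object $X$, let $m(X)$ be the top degree of $S(X)$. We quote four groups of facts.

\begin{itemize}
\item[(V1)] \cite[\S4]{BEO} The simple objects of $\Ver_{p^n}$ are $L_i$, $0\le i<p^{n-1}(p-1)$, with $L_0=\one$. If $L'_b$ denote those of $\Ver_{p^{n-1}}$, then $L_{a+pb}=L_a\otimes L'_b$ for $0\le a<p$. The linkage principle of $SL_2$ holds: if $L_i$ lies in the block of $\one$, then $i\equiv0$ or $-2\pmod{2p}$.

\item[(V2)] \cite[\S3.2 and \S4]{CFNO} For all $r\ge1$, the category $\Ver_{p^r}$ is maximally nilpotent, and $m(L)\le p^r-2$ for each of its non-trivial simple objects $L$. For $b\ne0$ we have $m(L_a\otimes L_b')=(a+1)m(L_b')$. If $p=2$ and $L\in\Ver_{2^n}$ is a non-trivial simple object, then the exterior algebra $\wedge L=T(L)/(\ker(1-c))$ vanishes in degrees greater than $2^{n-1}$.

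\item[(V3)] \cite{BEO}, \cite[\S\S3--4]{N}; see also \cite[\S2.3 and \S3.1]{CFNO}. The defining functor from tilting modules of $SL_2$ to $\Ver_{p^n}$ is full. It extends to a linear symmetric monoidal functor $F$ on a rigid monoidal subcategory of $\Rep SL_2$ that contains all modules with weights at most $p^n-2$, and $F$ is exact on those modules. It sends the natural module to $L_1$.

\item[(V4)] \cite{BE} Let $p=2$, and let $\Fr(X)$ be the homology of $1-c$ on $X\otimes X$. The functor $\Fr$ is monoidal. It sends $L_1\in\Ver_{2^r}$ to $L_1\in\Ver_{2^{r-1}}$ if $r\geq 3$, and to $0$ if $r=2$. Hence, by (V1), it sends a non-trivial simple object of $\Ver_{2^n}$ either to $0$ or to a non-trivial simple object of $\Ver_{2^{n-1}}$.
\end{itemize}

By (V1), a non-trivial simple object $L$ in the block of $\one$ is $L_a\otimes L'_b$ with $a\in\{0,p-2\}$ and $b\neq0$. So (V2) gives
\begin{equation}\label{block}
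m(L)\le(p-1)(p^{n-1}-2)\qquad\text{for such }L.
\end{equation}

\section{Graded Hopf algebras in $\Ver_{p^n}$}

In this section, a \emph{graded Hopf algebra} is a commutative and cocommutative Hopf algebra $B=\bigoplus_{d\ge0}B_d$, with $B_0=\one$ and each $B_d$ of finite length. We write $\Prim_d(B)$ for its primitives of degree $d$. For $Z\subseteq B$, we write $\langle Z\rangle$ for the subalgebra and $(Z)$ for the ideal generated by $Z$.

If $B$ is generated in degree one, then the $(i,d-i)$ component of the coproduct, followed by the product, is multiplication by $\binom di$. So $\Prim_d(B)=0$ unless $d$ is a power of $p$. In particular, a graded Hopf algebra generated by a single primitive copy $z$ of $\one$ is $\k[z]$ or $\k[z]/(z^q)$, with $q$ a power of $p$.

\subsection{Degenerations}

\begin{lemma}\label{degen}
Let $Z\subseteq\Prim_d(B)$, and filter $B$ by the powers of $(Z)$. Then $\gr B\cong\langle Z\rangle\otimes B/(Z)$ as graded Hopf algebras.
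\end{lemma}

\begin{proof}
The part $B/(Z)$ of filtration degree zero is both a Hopf subalgebra and a quotient of $\gr B$. So the commutative group scheme $\Spec\gr B$ is the product of $\Spec B/(Z)$ and the kernel of the retraction onto it. The algebra of functions on this kernel is $\bigoplus_aZ^aB/Z^aB^+$. Now $Z^a$ lies in degree $ad$, while $Z^aB^+$ lies in higher degrees. So this algebra is $\bigoplus_a Z^a=\langle Z\rangle$.
\end{proof}

We say that $B$ \emph{degenerates} to $E$ if $E$ is obtained from $B$ by finitely many such steps, each applied to one tensor factor.

For example, suppose that $B$ is a quotient of $S(X)$, and that $0=X_0\subset\dots\subset X_l=X$ is a composition series. The $i$-th \emph{factor} $B^{[i]}$ is the subalgebra of $B/(X_{i-1})$ generated by the image of $X_i$. It is a quotient of $S(X_i/X_{i-1})$, and $B$ degenerates to $B^{[1]}\otimes\dots\otimes B^{[l]}$.

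Let $\Tor_i^B=\Tor_i^B(\one,\one)$ be the homology of the bar complex, whose terms are $(B^+)^{\otimes i}$. It is a graded object, and we write $t_i(B)$ for its top degree. Since $\otimes$ is exact, the K\"unneth formula holds, and $\Tor$ can be computed from any resolution by free modules $B\otimes Z$.

\begin{lemma}\label{semicont}
Suppose that $B$ degenerates to $E$.
\begin{enumerate}
\item The series $[B]=\sum_d[B_d]t^d$, with coefficients in the Grothendieck ring, equals $[E]$.
\item Every composition factor of $\Prim_d(B)$ occurs in $\Prim_d(E)$.
\item If in degree $d$ we have $\Tor_1^E=\Tor_3^E=0$ and $\Tor_2^E\ne0$, then the same holds for $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to treat one step, $E=\gr B$. The filtration is finite in each degree. This gives (1), and (2) follows from $\gr\Prim(B)\subseteq\Prim(\gr B)$. For (3), use the spectral sequence of the filtered bar complex. In degree $d$, no differential can enter or leave $\Tor_2$.
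\end{proof}

When applying (2), we use that the primitives of a tensor product are the direct sum of the primitives of its factors.

\begin{lemma}\label{torbound}
\begin{enumerate}
\item If $B$ vanishes in degrees greater than $m$, then $t_i(B)\le im$.
\item Suppose that, as an associative algebra, $B$ is generated in degree one with relations in degrees at most $r$. Then $t_2(B)\le r$. If moreover $B$ vanishes in degrees greater than $m$, then $t_3(B)\le r+m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear from the bar complex. For (2), let $M$ be the kernel of $B\otimes B_1\to B^+$. It is generated in degrees at most $r$, and $\Tor^B_{i+2}=\Tor_i^B(\one,M)$ for $i\geq0$. This bounds $t_2$. The kernel of the surjection $B\otimes M_{\le r}\to M$ vanishes in degrees greater than $r+m$, and it has $\Tor_1^B(\one,M)$ as a subquotient. This bounds $t_3$.
\end{proof}

In particular, $\Tor_2^{S(X)}$ is concentrated in degree $2$ for every $X$. On the other hand, for $\k[z]/(z^q)$ with $z$ of degree $d$ and $q\geq2$, the objects $\Tor_1$, $\Tor_2$, $\Tor_3$ are copies of $\one$ in degrees $d$, $qd$, $qd+d$. We will play these two facts against each other.

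For the rest of the section, we work in $\Ver_{p^n}$ with $2\le n<\infty$.

\subsection{Symmetric algebras of simple objects}

\begin{proposition}\label{simple}
Let $L$ be a non-trivial simple object, and let $B$ be a graded quotient Hopf algebra of $S(L)$.
\begin{enumerate}
\item $\Prim_d(B)=0$ for $d>p^{n-1}$.
\item If $p$ is odd, then $\one$ is not a composition factor of $\Prim_{p^{n-1}}(B)$.
\item If $p=2$, then $\Prim_d(B)=0$ for $d>2^{n-2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Primitives lie in degrees that are powers of $p$, and $m(L)<p^n$.

(2) Put $d=p^{n-1}$, and suppose that $\one$ is a composition factor of $\Prim_d(B)$. After factoring out a subobject of $\Prim_d(B)$, we may assume that $B$ contains a primitive copy $z$ of $\one$ in degree $d$.

The lowest non-zero component of a graded Hopf ideal is primitive. So $B$ is obtained from $S(L)$ by factoring out homogeneous primitive subobjects finitely many times. By Lemma \ref{degen}, $S(L)$ therefore degenerates to $\langle z\rangle\otimes E$ for some graded Hopf algebra $E$. The top degrees of the two factors add up to $m(L)\le pd-2$. Hence $\langle z\rangle=\k[z]/(z^p)$, and $E$ vanishes in degrees greater than $d-2$.

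Consider $\Tor$ of $\langle z\rangle\otimes E$ in degree $pd$. There $\Tor_2\ne0$ and $\Tor_1=0$. By Lemma \ref{torbound}(1), the summands $\Tor_3^E$ and $\Tor_1^{\langle z\rangle}\otimes\Tor_2^E$ of $\Tor_3$ lie in degrees less than $3d\le pd$. Its other two summands lie in degrees greater than $pd$. So $\Tor_3=0$ in degree $pd$. By Lemma \ref{semicont}(3), $\Tor_2^{S(L)}$ is non-zero in degree $pd>2$, a contradiction.

(3) We use induction on $n$, and may assume $B_1=L$. Let $Z\subseteq B_2$ be the image of $\ker(1-c)\subseteq L\otimes L$. It is primitive, and it is a quotient of $\Fr(L)$. If $Z\ne0$, then by (V4) we have $n\ge3$ and $Z$ is a non-trivial simple object of $\Ver_{2^{n-1}}$. By induction, the primitives of $\langle Z\rangle$ lie in degrees at most $2\cdot2^{n-3}$.

The algebra $B'=B/(Z)$ is a quotient of $\wedge L$, so it vanishes in degrees greater than $2^{n-1}$. Suppose that $Z'=\Prim_d(B')\ne0$ with $d>1$. Then $B'$ degenerates to $\langle Z'\rangle\otimes B'/(Z')$, which contains $Z'\otimes L$ in degree $d+1$. So $d<2^{n-1}$, and hence $d\le2^{n-2}$. Now apply Lemma \ref{semicont}(2) to the degeneration of $B$ to $\langle Z\rangle\otimes B'$.
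\end{proof}

\subsection{Non-split copies of the unit}

\begin{proposition}\label{nonsplit}
If $y:\one\to X$ is a non-split monomorphism, then $y^{p^{n-1}}=0$ in $S(X)$.
\end{proposition}

\begin{proof}
Passing to a direct summand, we may assume that $X$ lies in the block of $\one$. We prove the following claim for all $X$ in this block and all composition series of $X$:
\begin{quote}
if $X_i/X_{i-1}\cong\one$, then $S(X)^{[i]}$ is $\k[y]$, or $\k[y]/(y^q)$ with $q\le p^{n-1}$.
\end{quote}
The proposition follows by taking $X_1=y$, since (MN2) rules out $\k[y]$.

We use induction on the length of $X$. The factors with $i\ge2$ are factors of $S(X/X_1)$, so the claim holds for them. Suppose that $X_1\cong\one$ and $S(X)^{[1]}=\k[y]/(y^q)$ with $q\ge p^n$. We first show that each factor $E=S(X)^{[i]}$ with $i\ge2$ satisfies
\begin{equation}\label{three}
t_1(E)=1,\qquad t_2(E)\le p^{n-1},\qquad t_3(E)<p^n.
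\end{equation}

If $X_i/X_{i-1}\cong\one$, this follows from the induction hypothesis, because $p^{n-1}+1<p^n$. Otherwise $E=S(L)/\b$, where $L$ is a non-trivial simple object in the block of $\one$ and $\b$ is a Hopf ideal. Let $\b'$ be the Hopf ideal generated by the components of $\b$ of degree less than $d$. The image of $\b_d$ in $S(L)/\b'$ is primitive, so it is zero for $d>p^{n-1}$ by Proposition \ref{simple}(1). Thus all relations of $E$, including the commutators, lie in degrees at most $p^{n-1}$. Lemma \ref{torbound}(2) and \eqref{block} now give $t_2(E)\le p^{n-1}$ and
$$t_3(E)\le p^{n-1}+(p-1)(p^{n-1}-2)<p^n.$$
This proves \eqref{three}.

Consider $\Tor$ of $\bigotimes_iS(X)^{[i]}$ in degree $q$. There $\Tor_1=0$ and $\Tor_2\ne0$. A K\"unneth summand of $\Tor_3$ that involves $\Tor_2$ or $\Tor_3$ of the first factor lies in degrees greater than $q$. By \eqref{three}, every other summand lies in degrees at most
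$$\max(3,\ p^{n-1}+1,\ p^n-1)<q.$$
So $\Tor_3=0$ in degree $q$. By Lemma \ref{semicont}(3), $\Tor_2^{S(X)}$ is non-zero in degree $q>2$, a contradiction.
\end{proof}

The next proposition is the form in which these results will be used.

\begin{proposition}\label{prim}
Let $X\in\Ver_{p^n}$, and let $B$ be a graded quotient Hopf algebra of $\langle X_{\nil}\rangle\subseteq S(X)$. Suppose that $\Prim_d(B)\ne0$ with $d>p^{n-2}$. Then $p$ is odd, $d=p^{n-1}$, and $\one$ is not a composition factor of $\Prim_d(B)$.
\end{proposition}

\begin{proof}
Choose a composition series of $X$ with $X_j=X_{\nil}$. By Lemma \ref{semicont}(2), it suffices to prove the statement for the factors $B^{[i]}$, $i\le j$. If $X_i/X_{i-1}$ is non-trivial, this is Proposition \ref{simple}.

Suppose that $y=X_i/X_{i-1}$ is trivial. Put $D=\langle X_{\nil}\rangle$, and let $D'\subseteq S(X/X_{i-1})$ be the subalgebra generated by $X_{\nil}/X_{i-1}$. Applying Lemma \ref{degen} twice in each of two ways gives
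$$[\langle X_{i-1}\rangle]\,[D/(X_{i-1})]\,[S(X/X_{\nil})]=[S(X)]=[\langle X_{i-1}\rangle]\,[D']\,[S(X/X_{\nil})].$$
These series have constant term $1$, so we may cancel. Hence the surjection $D/(X_{i-1})\to D'$ is an isomorphism.

Every map $X/X_{i-1}\to\one$ kills $y$, so $y$ is non-split in $X/X_{i-1}$. By Proposition \ref{nonsplit}, $y^{p^{n-1}}=0$ in $D'$, and therefore in its quotient $B/(X_{i-1})$. Thus $B^{[i]}=\k[y]/(y^q)$ with $q\le p^{n-1}$. The primitives of this algebra lie in degrees at most $p^{n-2}$.
\end{proof}

\section{Cocommutative Hopf algebras and PBW filtrations}\label{PBWsection}

\subsection{The filtration relative to a Hopf subalgebra}

Here $\C$ is any tensor category. Let $U$ be a cocommutative Hopf algebra, and $J\subseteq U$ a Hopf subalgebra. Put $U^{(-1)}=0$ and
$$U^{(a)}=\ker\big(U\to U^{\otimes(a+1)}\to(U/J)^{\otimes(a+1)}\big),$$
where the first map is the iterated coproduct. This is the usual wedge filtration. It is a Hopf algebra filtration with $U^{(0)}=J$; see \cite[Chapter 9]{S} and \cite[\S3.1]{M2}. We assume that $U$ is \emph{connected}, meaning that the filtration for $J=\one$ is exhaustive. It is then exhaustive for every $J$. Put
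$$P_a=\{u\in U:\Delta u-u\otimes1\in U^{(a-1)}\otimes U\},\qquad Y_a=P_a/U^{(a-1)}.$$
Note that $U^{(a-1)}\subseteq P_a\subseteq U^{(a)}$. We write $Y=Y(U,J)=\bigoplus_aY_a$.

\begin{lemma}\label{PBW}
\begin{enumerate}
\item $Y$ is a Hopf subalgebra of $\gr U$, and the multiplication maps $Y\otimes J\to\gr U$ and $J\otimes Y\to\gr U$ are isomorphisms. The iterated coproduct $Y_a\to Y_1^{\otimes a}$ is injective.
\item For a left $J$-module $M$, the induced filtration on $U\otimes_JM$ has quotients $Y_a\otimes M$. In particular, $U/UJ^+$ has a filtration with quotients $Y_a$.
\item If $Y$ has finite length, then the induced filtration on the internal Hom $\iHom_J(U,M)$ of left $J$-modules has quotients $Y_a^*\otimes M$.
\item If $K\subseteq U$ is a Hopf subalgebra, then $Y(K,K\cap J)\subseteq Y(U,J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Cocommutative Hopf algebras are the group objects in the category of cocommutative coalgebras. The projection $\gr U\to J$ is a split homomorphism of such group objects, and its kernel is $Y$. So $\gr U$ is the semidirect product of $Y$ and $J$. The last assertion holds because $U^{(a-1)}$ is the kernel of $U\to(U/J)^{\otimes a}$.

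(2), (3) Extensions in $\C$ need not split, so $U$ need not be free over $J$. Instead, consider an exact sequence of right $J$-modules
$$0\to R'\to R\to Z\otimes J\to0.$$
Choose a subobject $Z'\subseteq R$ that maps onto $Z\otimes\one$, of finite length if $Z$ is. Put $Z''=Z'\cap R'$. Then $R$ is the pushout of $R'\leftarrow Z''\otimes J\to Z'\otimes J$. The map $Z''\otimes M\to Z'\otimes M$ is injective, so the sequence stays exact under $-\otimes_JM$.

If $Z$ has finite length, then $Z'^*\otimes M\to Z''^*\otimes M$ is surjective. So the analogous sequence of left modules stays exact under $\iHom_J(-,M)$. By (1), these remarks apply to $U^{(a-1)}\subseteq U^{(a)}$.

(4) Since $K/(K\cap J)$ embeds in $U/J$, we have $K^{(a)}=K\cap U^{(a)}$.
\end{proof}

\subsection{Distribution algebras}

Now let $\C$ be maximally nilpotent. Let $H$ be a closed subgroup of an algebraic group $G$, with ideal $\a\subseteq A$. Put
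$$B(G,H)=\bigoplus_{a\ge0}\a^a/\m\a^a.$$

\begin{lemma}\label{duality}
\begin{enumerate}
\item $B=B(G,H)$ is a graded Hopf algebra generated in degree one. There is a natural isomorphism $\gr_\a A\cong B\otimes\O(H)$ of graded $\O(H)$-algebras.
\item For $U=\Dist(G)$ and $J=\Dist(H)$, we have $U^{(a-1)}=(\a^a)^\perp$ and $P_a=(\m\a^a)^\perp$. The Hopf algebra $Y(U,J)$ is the graded dual of $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group scheme $\Spec\gr_\a A$ retracts onto $H$ with kernel $\Spec B$. So it is the semidirect product of these two subgroups. The algebra $B$ is generated by the primitive object $B_1$, so it is cocommutative.

(2) The coproduct of $U$ is dual to the product of $A$, and $J=\a^\perp$. This gives $U^{(a-1)}=(\a^a)^\perp$. A distribution $u$ lies in $P_a$ exactly when $u(fg)=u(f)\epsilon(g)$ for $f\in\a^a$ and $g\in A$, that is, when $u$ kills $\m\a^a$. Hence $Y_a$ embeds in $B_a^*$, compatibly with the Hopf structures.

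By Artin--Rees, $\a^a\cap\m^{k+1}\subseteq\m\a^a$ for large $k$. For such $k$, the object $B_a$ embeds in $A/(\m^{k+1}+\m\a^a)$. Dualizing, we see that $P_a\cap\Dist_{\le k}(G)$ maps onto $B_a^*$.
\end{proof}

The end of the proof shows the following, which we will use with an explicit $k$:
\begin{equation}\label{lift}
\text{if }\ \a^a\cap\m^{k+1}\subseteq\m\a^a,\ \text{ then }\ P_a\subseteq\Dist_{\le k}(G)+U^{(a-1)}.
\end{equation}

\section{Harish-Chandra pairs and the inverse functor}

In this section $\C$ is maximally nilpotent. For a connected cocommutative Hopf algebra $U$, let $U_0$ be the largest subcoalgebra of $U$ that is a trivial object. It is a Hopf subalgebra. The largest trivial quotient algebra of $A/\m^k$ is $A/(\m^k+I)$, so $\Dist(G)_0=\Dist(G_0)$.

\begin{definition}\label{pair}
A \emph{Harish-Chandra pair} in $\C$ consists of an ordinary algebraic group $H$, a connected cocommutative Hopf algebra $U$ in $\C^{\ind}$ on which $H$ acts by Hopf algebra automorphisms, and an $H$-equivariant identification of Hopf algebras $\Dist(H)=U_0$, such that:
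\begin{enumerate}
\item the action of $\Dist(H)$ on $U$ derived from that of $H$ is the adjoint action;
\item $U$ is finitely generated as a right $\Dist(H)$-module.
\end{enumerate}
A \emph{morphism} $(H,U)\to(H',U')$ is a homomorphism $\alpha:H\to H'$ together with an $\alpha$-equivariant Hopf algebra map $U\to U'$ that extends $\Dist(\alpha)$.

A \emph{representation} of $(H,U)$ is an $H$-representation $M$ in $\C$ or $\C^{\ind}$, together with an $H$-equivariant action $U\otimes M\to M$, such that the two actions of $\Dist(H)$ on $M$ agree.
\end{definition}

By Lemma \ref{PBW}, condition (2) says that $Y(U,\Dist(H))$ has finite length. For an algebraic group $G$ the ideal $I$ is nilpotent, so $B(G,G_0)$ has finite length. By Lemma \ref{duality}, $(G_0,\Dist(G))$ with the conjugation action is therefore a Harish-Chandra pair.

\begin{remark}
Maximal nilpotence is necessary for this. In any tensor category, take $G=\Spec S(X)$. Then $I^a\cap\m^{a+1}=\m I^a$ for degree reasons, so the proof of Lemma \ref{duality} shows that $Y$ is dual to $\langle X_{\nil}\rangle$. If this algebra has finite length for all $X$, then (MN1) and (MN2) hold.
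\end{remark}

\subsection{The group scheme attached to a pair}

Fix a Harish-Chandra pair $(H,U)$, and put $J=\Dist(H)$ and $Y=Y(U,J)$. Choose an $H$-stable subobject $X\subseteq U$ of finite length with $XJ=U$. If $M$ is a representation of the pair and $M'\subseteq M$ is an $H$-stable subobject of finite length, then $UM'=XM'$ is a subrepresentation of finite length. So every representation is the union of its subrepresentations of finite length.

The representations of finite length form a tensor category. It contains $\C$, as the objects with trivial action, and it has a forgetful functor to $\C$. By reconstruction, it is $\Rep G$ for an affine group scheme $G=G(H,U)$. The construction is functorial in the pair. Restriction to $H$ gives a homomorphism $H\to G$.

\begin{proposition}\label{inverse}
The group scheme $G=G(H,U)$ is of finite type, and there is a natural isomorphism of pairs $(H,U)\cong(G_0,\Dist(G))$.
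\end{proposition}

\begin{proof}
\emph{Step 1: the algebra of functions.} For an $H$-representation $M$, let $U$ and $H$ act on $\iHom_J(U,M)$ by
$$(vf)(u)=f(uv),\qquad(gf)(u)=g\,f(g^{-1}\cdot u).$$
The action of $H$ is rational, because $\iHom_J(U,M)$ embeds equivariantly in $Z^*\otimes M$ for an $H$-stable subobject $Z$ of finite length that generates $U$ as a left $J$-module. By condition (1), the derived action of $j\in J$ is
$$(jf)(u)=\sum j_{(1)}f\big(S(j_{(2)})\,u\,j_{(3)}\big)=f(uj).$$
So we obtain a representation of the pair. This functor is right adjoint to restriction to $H$, with counit $f\mapsto f(1)$. Composing right adjoints, we find that the regular representation of $G$ is
$$A=\iHom_J(U,\O(H)),\qquad\epsilon_A(f)=\epsilon(f(1)).$$

The product of $A$ is the unique map of representations $A\otimes A\to A$ whose composite with $\epsilon_A$ is $\epsilon_A\otimes\epsilon_A$. It is therefore the convolution $(ff')(u)=\sum f(u_{(1)})f'(u_{(2)})$. In the same way, the homomorphism $H\to G$ is given by $f\mapsto f(1)$.

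\emph{Step 2: finite generation.} Let $A^a\subseteq A$ consist of the maps that vanish on $U^{(a-1)}$. This is a finite algebra filtration, and $\gr A=Y^*\otimes\O(H)$ by Lemma \ref{PBW}(3). By Lemma \ref{PBW}(1), the algebra $Y^*$ is generated in degree one. Hence $A$ is finitely generated, $H$ is the closed subgroup defined by the nilpotent ideal $\a=A^1$, and $A^a=\a^a$. In particular, $B(G,H)=Y^*$.

\emph{Step 3: distributions.} The action of $U$ on representations is natural and compatible with tensor products. It is therefore given by a Hopf pairing of $U$ with $A$, namely
$$\langle u,f\rangle=\epsilon_A(uf)=\epsilon(f(u)).$$
Since $U$ is connected, the pairing defines a Hopf algebra map $\phi:U\to\Dist(G)$. This map extends the inclusion of $J$. It is $H$-equivariant, because $U$ acts equivariantly on every representation.

By Lemma \ref{duality} and Step 2, we have $Y(\Dist(G),J)=B(G,H)^*=Y$. The formula for the pairing shows that $\phi$ induces the identity on $Y$. By Lemma \ref{PBW}(1), $\gr\phi$ is an isomorphism, and hence so is $\phi$.

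\emph{Step 4: the ordinary part.} We have $H\subseteq G_0$, and $\Dist(G_0)=\Dist(G)_0=U_0=J$. By Lemma \ref{duality}, applied to $H\subseteq G_0$, the ideal of $H$ in $\O(G_0)$ equals its own square. It is also nilpotent, so it is zero.
\end{proof}

\subsection{Proof of the equivalence}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G$ be an algebraic group with pair $(H,U)$, and put $\widetilde G=G(H,U)$. A representation of $G$ is a representation of $(H,U)$. This gives a homomorphism $\psi:\widetilde G\to G$, natural in $G$. Under the isomorphism of Proposition \ref{inverse}, $\psi$ induces the identity on $H$ and on $U$.

Filter $\O(G)$ and $\O(\widetilde G)$ by the powers of the ideals of $H$. Both filtrations are finite. By Lemma \ref{duality}, both associated graded algebras are $Y(U,\Dist(H))^*\otimes\O(H)$, and $\psi$ induces the identity between them. So $\psi$ is an isomorphism. Together with Proposition \ref{inverse}, this shows that $(H,U)\mapsto G(H,U)$ is a quasi-inverse to $G\mapsto(G_0,\Dist(G))$.
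\end{proof}

\begin{proof}[Proof of Corollary \ref{subrep}]
Part (2) holds because $\psi$ is an isomorphism. For (1), put $Y=Y(\Dist(G),\Dist(G_0))$. A closed subgroup clearly gives a pair $(H',U')$ of the stated kind.

Conversely, given such a pair, Lemma \ref{PBW}(4) shows that $Y'=Y(U',\Dist(H'))$ is contained in $Y$, so it has finite length. Thus $(H',U')$ is a Harish-Chandra pair, and we obtain a homomorphism $G(H',U')\to G$. On associated graded algebras it induces the surjection $Y^*\otimes\O(G_0)\to Y'^*\otimes\O(H')$. So it is a closed embedding. The two constructions are mutually inverse by Theorem \ref{main}.
\end{proof}

\section{Generators of the distribution algebra}

\subsection{An explicit Artin--Rees lemma}

\begin{lemma}\label{AR}
Let $G$ be an algebraic group in a maximally nilpotent category. Let $h$ be the height of $G_0$, and put $e=p^h$. Then $I^a\cap\m^{ae+1}\subseteq\m I^a$ for all $a\geq0$.
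\end{lemma}

\begin{proof}
We put $\m^j=A$ for $j\le0$. We first show that
\begin{equation}\label{first}
I\cap\m^j\subseteq\m^{j-e}I\qquad\text{for all }j.
\end{equation}
By the definition of height, the kernel of $S(\m/\m^2)\to\gr\O(G_0)$ is generated in degrees at most $e$. Hence so is the kernel of $\gr_\m A\to\gr\O(G_0)$. In degree $k$, the latter kernel is the image of $I\cap\m^k$. Therefore
$$I\cap\m^k\subseteq\m^{k-e}I+(I\cap\m^{k+1}).$$
Iterating gives $I\cap\m^j\subseteq\m^{j-e}I+(I\cap\m^l)$ for all $l$. For large $l$, the last term lies in $\m^{j-e}I$ by the usual Artin--Rees lemma. This proves \eqref{first}.

Next let $M=I^a$, and let $\b$ be any ideal of $A$. Consider the maps
$$\big(\b/(\b\cap I)\big)\otimes_AM\longrightarrow\b M/(\b\cap I)M\longrightarrow M/IM.$$
The first is surjective. By Lemma \ref{duality}(1), $M/IM$ is a free module over $A/I$, so the composite is injective. Hence the second map is injective, that is, $\b M\cap IM=(\b\cap I)M$. Taking $\b=\m^j$ and using \eqref{first}, we get
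$$\m^jI^a\cap I^{a+1}\subseteq\m^{j-e}I^{a+1}.$$
Induction on $a$ now gives $\m^k\cap I^a\subseteq\m^{k-ae}I^a$ for all $k$. Take $k=ae+1$.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of the first assertion of Theorem \ref{order}]
Put $U=\Dist(G)$, $J=\Dist(G_0)$, $Y=Y(U,J)$ and $B=B(G,G_0)$. Let $U'$ be the subalgebra generated by $J$ and $\Dist_{\le N}(G)$. It is a Hopf subalgebra.

Suppose that $U'\ne U$, and let $a\ge1$ be minimal with $U^{(a)}\not\subseteq U'$. By Lemma \ref{PBW}(1) we have $U^{(a)}=P_aJ$. So
$$Q=(P_a+U')/U'$$
is non-zero. We show that every composition factor of $Q$ is non-trivial, and then that every one is trivial.

\emph{The factors are non-trivial.} For $0<b<a$, the product $P_bP_{a-b}$ lies in $U'$. Hence $Q$ is a quotient of
$$Y_a\Big/\sum_{0<b<a}Y_bY_{a-b}\;\cong\;\Prim_a(B)^*.$$
If $ap^h\le N$, then Lemma \ref{AR} and \eqref{lift} give $P_a\subseteq U'$, which is false. So $a>N/p^h\ge p^{n-2}$.

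Choose $X\subseteq\m$ of finite length that generates $A$. Since $X_{\nil}$ generates $I$, the map $S(X)\to A$ induces a surjection of graded algebras from $\langle X_{\nil}\rangle\subseteq S(X)$ onto $B$. It is a Hopf algebra map, because both algebras are generated by their primitives of degree one. By Proposition \ref{prim}, $p$ is odd and $Q$ has no trivial composition factor. Since $p$ is odd, \eqref{N} gives $N\ge p^{n-1}$.

\emph{The factors are trivial.} For $u\in P_a$ we have
$$\Delta u-u\otimes1\in U^{(a-1)}\otimes U\subseteq U'\otimes U.$$
So $Q\subseteq Y(U,U')_1$. By Lemma \ref{PBW}(2), $Q$ is then a subquotient of $U/UU'^+$.

Now filter $U$ by the order of distributions. Its associated graded algebra is the graded dual of $E=\gr_\m A$, which is a quotient Hopf algebra of $S(\m/\m^2)$. Choose a composition series of $\m/\m^2$. By Proposition \ref{simple}(1), the factors of $E$ attached to non-trivial simple objects have no primitives in degrees $d>N$. The other factors are trivial objects. By Lemma \ref{semicont}(2), $\Prim_d(E)$ has only trivial composition factors for $d>N$.

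Let $R$ be the quotient of the algebra $E^*$ by the ideal generated by its components of degrees $1,\dots,N$. Then $R^+/(R^+)^2$ vanishes in degrees at most $N$, and in each degree $d>N$ it is a quotient of $\Prim_d(E)^*$. By induction on the degree, $R$ has only trivial composition factors. Since $U'$ contains $\Dist_{\le N}(G)$, the associated graded object of $U/UU'^+$ is a quotient of $R$. So all composition factors of $Q$ are trivial.

Thus $Q=0$, a contradiction.
\end{proof}

\subsection{Optimality}

We use the following observation. Suppose that $A=\O(G)$ satisfies $\bigcap_k\m^k=0$, and that $0\ne Z\subseteq I\cap\m^q$ is primitive. Then $G'=\Spec A/(Z)$ is a closed subgroup. The algebra $\Dist(G')$ is properly contained in $\Dist(G)$, but it contains $\Dist(G_0)$ and $\Dist_{\le q-1}(G)$. So these two subobjects do not generate $\Dist(G)$. In the examples below $A$ is positively graded, so the hypothesis on $\m$ holds.

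\begin{proof}[End of the proof of Theorem \ref{nilorder}]
The first assertion is Proposition \ref{nonsplit}. For the second, let $T$ be the indecomposable tilting module of highest weight $2p-2$. It has dimension $2p$, and it contains the trivial module. Put $X=F(T)$. By (V3), we obtain a monomorphism $y:\one\to X$. Since $F$ is full on tilting modules, $X$ is indecomposable. Its categorical dimension is $0$, so $X\not\cong\one$ and $y$ is non-split.

Put $q=p^{n-2}$. The weights of $T^{\otimes q}$ are at most $(2p-2)p^{n-2}\le p^n-2$. Hence $F(S^qT)=S^qX$, and $F$ sends the monomorphism $\one\to S^qT$ to a monomorphism. This says that $y^q\ne0$.
\end{proof}

\begin{proof}[Proof of the second assertion of Theorem \ref{order}]
Take $y:\one\to X$ as in the previous proof. For $h\ge0$, put
\begin{equation}\label{example}
A=S(X)[t]\big/\big(t^{p^h}-y\big),
\end{equation}
where $t$ is an ordinary variable and both $t$ and $X$ are primitive. This is a Hopf algebra. It is free over $S(X)$, and it is graded by $\deg t=1$ and $\deg X=p^h$. Since $y\in X_{\nil}$, we have
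$$A/I=S(X/X_{\nil})[t]\big/\big(t^{p^h}\big).$$
So $G_0$ has height $h$. The element
$$y^{p^{n-2}}=t^{p^{n+h-2}}$$
is non-zero and primitive, and it lies in $I\cap\m^{p^{n+h-2}}$. By the observation above, distributions of order $p^{n+h-2}$ are needed.

It remains to treat the case where $p$ is odd and $h=0$. Let $G=\Spec S(L_1)$, so that $G_0$ is the trivial group and $I=\m$. Put $q=p^{n-1}$, and note that $q\le p^n-2$. The $q$-th powers of linear forms span a two-dimensional $SL_2$-submodule of $\Prim_q(S(\k^2))$. By (V3), $F$ sends it to a subobject $Z\subseteq\Prim_q(S(L_1))$. The categorical dimension of $Z$ is $2\neq0$, so $Z\ne0$. Hence distributions of order $p^{n-1}$ are needed.
\end{proof}

\begin{remark}\label{nolie}
Every non-semisimple tensor category over $\k$ has a non-split monomorphism $y:\one\to X$. Define $G$ by \eqref{example}. The proper closed subgroup $y=0$ has the same ordinary part as $G$, and the same distributions of order less than $p^h$. So the functor $G\mapsto(G_0,\Dist_{\le k}(G))$ fails to reflect isomorphisms for every fixed $k$. The case $k=1$ shows that $G\mapsto(G_0,\Lie G)$ is not an equivalence, whatever additional structure is put on the Lie algebra.
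\end{remark}

\section{Finite Harish-Chandra pairs and their representations}\label{finitesection}

Fix $2\le n<\infty$ and $h\geq0$, and let $N$ be as in \eqref{N}. For an algebraic group $G$ in $\Ver_{p^n}$, the subalgebra $K(G)$ generated by $\Dist_{\le N}(G)$ is a $G_0$-stable Hopf subalgebra of $\Dist(G)$.

A \emph{morphism} $(G_0,K(G))\to(G_0',K(G'))$ is a homomorphism $\alpha:G_0\to G'_0$ together with an $\alpha$-equivariant Hopf algebra map $\beta:K(G)\to K(G')$ that agrees with $\Dist(\alpha)$ on $K(G)\cap\Dist(G_0)$. A \emph{representation} of $(G_0,K(G))$ is a $G_0$-representation with an equivariant action of $K(G)$, such that the two actions of $K(G)\cap\Dist(G_0)$ agree.

\begin{proof}[Proof of Corollary \ref{finite}]
Put $U=\Dist(G)$, $J=\Dist(G_0)$ and $K=K(G)$.

The category $\Ver_{p^n}$ is geometrically reductive \cite{C3} and maximally nilpotent. So by \cite[\S4]{CS}, there is a homomorphism with infinitesimal kernel from $G$ to an ordinary algebraic group. Compose it with the $s$-th Frobenius homomorphism, where $p^s>N$. The kernel of the composite is an algebraic group with a single point, so its algebra of functions has finite length by Lemma \ref{noeth}. Its ideal lies in $\m^{p^s}$, so its distribution algebra contains $K$. Hence $K$ has finite length.

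Suppose now that $G_0$ has height at most $h$. For $j\in J$ and $u\in K$, we have
\begin{equation}\label{commute}
ju=\sum\big(j_{(1)}\cdot u\big)\,j_{(2)},
\end{equation}
where the dot is the action derived from that of $G_0$. So $KJ$ is a subalgebra of $U$. Since $N$ is non-decreasing in $h$, Theorem \ref{order} gives $KJ=U$.

By Lemma \ref{PBW}(2), $K\otimes_{K\cap J}J$ has a filtration with quotients $Y(K,K\cap J)_a\otimes J$. By Lemma \ref{PBW}(4), these map injectively to the quotients $Y(U,J)_a\otimes J$ of $U$. So multiplication is injective as well as surjective, and
$$K\otimes_{K\cap J}J\cong U.$$

A morphism $(\alpha,\beta)$ therefore extends uniquely to the map $uj\mapsto\beta(u)\Dist(\alpha)(j)$ from $U$ to $\Dist(G')$. This is an equivariant coalgebra map, and it is multiplicative by \eqref{commute}. So it is a morphism of Harish-Chandra pairs, and Theorem \ref{main} gives full faithfulness. In the same way, a representation of $(G_0,K)$ extends uniquely to a representation of $(G_0,U)$. Corollary \ref{subrep}(2) completes the proof.
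\end{proof}

\begin{remark}
Corollary \ref{finite} asserts full faithfulness only. The pairs $(G_0,K(G))$ that occur are the truncations of the pairs classified by Theorem \ref{main}, and we have not given a separate list of axioms for them.
\end{remark}

\begin{thebibliography}{CFNO}

\bibitem[BE]{BE} D.~Benson and P.~Etingof, \emph{Symmetric tensor categories in characteristic 2}, Adv. Math. 351 (2019).

\bibitem[BEO]{BEO} D.~Benson, P.~Etingof and V.~Ostrik, \emph{New incompressible symmetric tensor categories in positive characteristic}, Duke Math. J. 172 (2023).

\bibitem[C1]{C1} K.~Coulembier, \emph{Monoidal abelian envelopes}, Compos. Math. 157 (2021).

\bibitem[C2]{C2} K.~Coulembier, \emph{Commutative algebra in tensor categories}, Transform. Groups 31 (2026).

\bibitem[C3]{C3} K.~Coulembier, \emph{On geometrically reductive tensor categories}, arXiv:2605.19167.

\bibitem[CEO]{CEO} K.~Coulembier, P.~Etingof and V.~Ostrik, \emph{Incompressible tensor categories}, Adv. Math. 457 (2024).

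\bibitem[CF]{CF} K.~Coulembier and J.~Flake, \emph{The Benson--Etingof--Ostrik conjecture for finite tensor categories}, arXiv:2610.04096.

\bibitem[CFNO]{CFNO} K.~Coulembier, J.~Flake, J.~Newton and V.~Ostrik, \emph{Maximal nilpotence for higher Verlinde categories}, arXiv:2611.14810.

\bibitem[CS]{CS} K.~Coulembier and A.~Sherman, \emph{Homogeneous spaces in tensor categories}, arXiv:2505.04848.

\bibitem[D]{D} P.~Deligne, \emph{Cat\'egories tannakiennes}, The Grothendieck Festschrift II, Birkh\"auser, 1990.

\bibitem[E]{E} P.~Etingof, \emph{Koszul duality and the PBW theorem in symmetric tensor categories in positive characteristic}, Adv. Math. 327 (2018).

\bibitem[K]{K} J.-L.~Koszul, \emph{Graded manifolds and graded Lie algebras}, Proceedings of the International Meeting on Geometry and Physics (Florence, 1982), Pitagora, 1983.

\bibitem[M1]{M1} A.~Masuoka, \emph{Harish-Chandra pairs for algebraic affine supergroup schemes over an arbitrary field}, Transform. Groups 17 (2012).

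\bibitem[M2]{M2} A.~Masuoka, \emph{Harish-Chandra pairs and affine algebraic group schemes in the Verlinde category, revisited}, arXiv:2503.20317.

\bibitem[MM]{MM} J.~Milnor and J.~Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. 81 (1965).

\bibitem[N]{N} J.~Newton, \emph{Higher Verlinde categories of reductive groups}, arXiv:2601.11084.

\bibitem[S]{S} M.~Sweedler, \emph{Hopf algebras}, Benjamin, 1969.

\bibitem[V]{V} S.~Venkatesh, \emph{Harish-Chandra pairs in the Verlinde category in positive characteristic}, arXiv:1909.11240.

\end{thebibliography}

\end{document}
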